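\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\pr}[1]{\langle #1\rangle}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\disc}{\operatorname{disc}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
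\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Rational points on the moduli spaces of stable sheaves on an arbitrary abelian surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an abelian surface and $v$ a primitive Mukai vector with $\pr{v^2}=2n\ge 6$. The moduli space $M(v)$ of stable sheaves is a smooth projective variety of dimension $2n+2$. A fiber $K(v)$ of its Albanese map is an irreducible symplectic manifold. Minamide, Yanagida and Yoshioka \cite{MYY1} studied these spaces by crossing walls for Bridgeland's stability conditions \cite{Br}. They showed that Mukai vectors related by a Fourier-Mukai transform have birational moduli spaces. This describes $M(v)$ birationally in two cases. If $\pr{v,w}=1$ for an isotropic vector $w$, then $M(v)$ is birational to $\widehat Y\times\Hilb^n_Y$ for an abelian surface $Y$. If $\pr{v,w}=0$ for an isotropic $w\ne0$, then $K(v)$ has a rational Lagrangian fibration. Both conditions are also necessary \cite{Y2}, and both can fail in arbitrarily large dimension.

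Over a number field, Campana's conjecture \cite{Ca} predicts that the rational points of $M(v)$ and $K(v)$ are potentially dense, that is, Zariski dense over some finite extension. Bogomolov and Tschinkel \cite{BT} proved potential density for $K3$ surfaces with an elliptic fibration or infinitely many automorphisms. Some Hilbert schemes of $K3$ surfaces were treated by Hassett and Tschinkel \cite{HT}, Amerik \cite{Am}, and Amerik and Lozhkin \cite{AL}. For symplectic fourfolds and the varieties attached to cubic fourfolds, see Amerik and Voisin \cite{AV} and the preprint \cite{PD4}. Recently Gong \cite{Go} settled the case of a rational Lagrangian fibration. So the conjecture is known for $M(v)$ in the two cases above, the first being elementary.

In this paper, we shall prove the conjecture for all the moduli spaces of large dimension. Our main result is Theorem~\ref{thm:main}: \emph{for every abelian surface $X$ over a number field there is a constant $N(X)$ such that rational points are potentially dense on $M(v)$ and $K(v)$ for every primitive $v$ with $\pr{v^2}\ge N(X)$.} There is no assumption on the polarization, the Picard number, the rank of $v$, or the existence of a universal family. We also prove a geometric statement, Theorem~\ref{thm:dom}: \emph{if $X$ has a polarization $H$ with $(H^2)/2$ odd, $v$ has odd pairing with some Mukai vector, and $\pr{v^2}$ is large, then $M(v)$ and $K(v)$ are rationally dominated by powers of $X$.} Our constants are not effective, and the moduli spaces of dimension below the bound are not settled here.

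The idea is to use decompositions $v=u+u'$ which do \emph{not} define walls, namely those spanning a positive definite plane. If $\pr{u,u'}=1$, taking extensions gives a dominant rational map $M(u)\times M(u')\dashrightarrow M(v)$. If $\pr{u,u'}=2$, it gives a divisor. The model is Voisin's map for cubic fourfolds \cite{Vo}, which Chen \cite{Ch} described in terms of extensions. Li, Lin, Pertusi and Zhao \cite{LLPZ} used extension maps in a related way for Fano threefolds. We control the stability of the extensions by Mumford's theorem on $0$-cycles \cite{Mu}; for the relation between $0$-cycles and moduli of sheaves, see Marian and Zhao \cite{MZ}. The divisor is then moved by a birational automorphism of infinite order, following the strategy of \cite{BT} and \cite{Am}.

The paper is organized as follows.

In \S\,\ref{sect:prelim}, we collect the known results that we use, and derive a dimension estimate from Mumford's theorem.

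In \S\,\ref{sect:maps}, we construct two kinds of rational maps to $M(v)$. The extension maps are given in Theorem~\ref{thm:ext}. Proposition~\ref{prop:rank2} parametrizes bundles of rank $2$ by Serre's construction from general simple and double points.

In \S\,\ref{sect:points}, we show that potential density passes from $M(u)$ and $M(u')$ to $M(v)$ (Proposition~\ref{prop:step}).

The decompositions are constructed in \S\,\ref{sect:decomp}. If the rank of $v$ is small compared with $\sqrt n$, an explicit decomposition roughly halves it. A general $v$ is reduced to this case by Duke's theorem on closed geodesics. The main theorems are proved in \S\,\ref{subsect:appl}.

\section{Moduli spaces and their symplectic forms}\label{sect:prelim}

\subsection{Preliminaries}

Let $X$ be a complex abelian surface of Picard number $\rho$. We fix an ample class $H$ and set $d:=(H^2)/2$. If $\rho=1$, we take $H$ to generate $\NS(X)$. The Mukai lattice is $\Lambda:=\Z\oplus\NS(X)\oplus\Z$ with
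\[
\pr{(r,\xi,a),(r',\xi',a')}=(\xi,\xi')-ra'-r'a .
\]
It is even, of signature $(2,\rho)$. We set $n(v):=\pr{v^2}/2$. We call $v$ \emph{odd} if $\pr{v,\Lambda}\not\subset2\Z$, and \emph{even} otherwise.

We use the stability conditions $\sigma=\sigma_{(\beta,\omega)}$ of \cite{Br}, with $\beta$ and $\omega$ rational and $Z_\sigma=\pr{e^{\beta+\sqrt{-1}\omega},\cdot}$. The moduli space of $\sigma$-stable objects with Mukai vector $v$ and a fixed phase is denoted by $M_\sigma(v)$. The group $T:=X\times\widehat X$ acts on it by translation and tensor product.

\begin{fct}[\cite{Y1}, \cite{MYY1}, \cite{MYY2}, \cite{Y2}]\label{fct:moduli}
Let $v$ be primitive with $n:=n(v)\ge1$, and let $\sigma$ be general with respect to $v$.
\begin{enumerate}
\item $M_\sigma(v)$ is an irreducible smooth projective variety of dimension $2n+2$ with Mukai's symplectic form. The moduli space of Gieseker stable sheaves for a general polarization is a special case.
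\item The birational class $M(v)$ of $M_\sigma(v)$ does not depend on $\sigma$, and it is preserved by Fourier-Mukai equivalences and shifts (see also \cite[\S 6]{CLZ}).
\item Let $K(v)$ be a fiber of the Albanese map $M_\sigma(v)\to T$. The action $K(v)\times T\to M_\sigma(v)$ is finite and \'etale. If $n=1$, then $K(v)$ is a point. If $n=2$, it is a $K3$ surface of Picard number at least $17$. If $n\ge3$, it is an irreducible symplectic manifold with $b_2=7$, and Mukai's homomorphism $\theta:v^\perp\to\NS(K(v))$ is an isometry for the Beauville form $q$.
\end{enumerate}
\end{fct}

Birational automorphisms of an irreducible symplectic manifold $K$ are isomorphisms in codimension one, and $\Bir(K)\to\OO(\NS(K))$ has finite kernel. A hyperbolic lattice is \emph{reflective} if its reflections generate a subgroup of finite index in its isometry group.

\begin{fct}\label{fct:bir}
Let $v$ be primitive with $n(v)\ge3$.
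\begin{enumerate}
\item If $v^\perp$ contains a non-zero isotropic vector, then $K(v)$ has a rational Lagrangian fibration \cite{MYY1}, \cite{Y2}.
\item If $\rho=1$ and no primitive isotropic $w$ satisfies $\pr{v,w}\in\{0,1,2\}$, then $\Bir(K(v))$ is infinite \cite[Thm.~1.2]{Y2}, \cite[Thm.~1.3]{Og}.
\item If $\Bir(K(v))$ is finite, then $v^\perp$ is reflective \cite[Thm.~6.18, Lem.~6.23]{Ma}.
\end{enumerate}
\end{fct}

A variety over $\Qbar\subset\C$ is \emph{potentially dense} if it has a model over a number field with Zariski dense rational points. This property passes to products and to images under dominant rational maps. By specialization, a dominant rational map over $\C$ between varieties over $\Qbar$ gives one over $\Qbar$. If $X$ is defined over $\Qbar$, then so is $M_\sigma(v)$. By Fact~\ref{fct:moduli}~(3) and the Chevalley-Weil theorem, $M(v)$ is potentially dense if and only if $K(v)$ is.

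\begin{fct}\label{fct:pd}
The following varieties over $\Qbar$ are potentially dense.
\begin{enumerate}
\item Abelian varieties \cite[Prop.~3.1]{HT}.
\item Elliptic $K3$ surfaces \cite{BT}, in particular those of Picard number at least $5$.
\item Irreducible symplectic manifolds with $b_2>5$ having a rational Lagrangian fibration \cite[Thm.~4.7, Rem.~4.8]{Go}.
\end{enumerate}
\end{fct}

We shall use (3) only when $\rho=1$ and $d$ is not square-free.

\begin{defn}
We say that $M(v)$ is \emph{dominated} if there is a dominant rational map $X^{n(v)+1}\dashrightarrow M(v)$.
\end{defn}

\subsection{A dimension estimate}

Fix a non-zero holomorphic $2$-form on $X$. Let $S$ be a smooth variety and $\cE$ a perfect complex on $X\times S$. The correspondence $\ch_2(\cE)$ sends the fixed form to a $2$-form $\tau_\cE$ on $S$. It is additive in $\cE$ and compatible with base change. By Mumford's theorem \cite{Mu}, it depends only on the classes $\ch_2(\cE_s)\in\CH_0(X)_\Q$, $s\in S$.

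We call an object $E$ \emph{simple} if $\Hom(E,E)=\C$ and $\Ext^{<0}(E,E)=0$. For a family of simple objects, $\tau_\cE$ is the pull-back of Mukai's form by the Kodaira-Spencer map, up to a fixed non-zero constant. Indeed both are given by the trace of the square of the Atiyah class (cf.\ \cite[Ch.~10]{HL}).

\begin{lem}\label{lem:dim}
Assume that $\tau_\cE$ has generic rank $2k$, and let $s\in S$ be very general. If $[\cE_s]=\sum_{i=1}^l[G_i]$ in the Grothendieck group of $X$ with all $G_i$ simple, then
\[
\sum_{i=1}^l\bigl(\pr{v(G_i)^2}+2\bigr)\ge 2k .
\]
\end{lem}

\begin{proof}
The moduli space of simple objects with Mukai vector $x$ is smooth of dimension $\pr{x^2}+2$ \cite{In}. It is covered by countably many \'etale charts carrying universal families. For a finite sequence $(S_i,\mathcal G_i)$ of such charts, the condition $\ch_2(\cE_s)=\sum_i\ch_2((\mathcal G_i)_{s_i})$ in $\CH_0(X)_\Q$ defines a countable union of closed subvarieties of $S\times\prod_iS_i$. A very general $s$ lies only in the images of those subvarieties which dominate $S$. On a smooth open subset of such a subvariety, the pull-back of $\tau_\cE$ equals the sum of the pull-backs of the $\tau_{\mathcal G_i}$. Hence $2k\le\sum_i\dim S_i$.
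\end{proof}

\section{Rational maps to the moduli spaces}\label{sect:maps}

\subsection{Extensions of stable objects}

\begin{thm}\label{thm:ext}
Let $u$, $u'$ and $v=u+u'$ be primitive Mukai vectors, and set $c:=\pr{u,u'}$.
\begin{enumerate}
\item If $c=1$ and $n(u),n(u')\ge1$, then there is a dominant rational map $M(u)\times M(u')\dashrightarrow M(v)$.
\item Assume that $c=2$, that $n(u),n(u')\ge2$, and that no isotropic $w$ satisfies $\pr{u,w}=\pr{u',w}=1$. Then for some general $\sigma$ there are a dense open set $U\subset M_\sigma(u)\times M_\sigma(u')$, a smooth conic bundle $P\to U$, and a morphism $\psi:P\to M_\sigma(v)$ which is generically finite onto a $T$-invariant prime divisor $D$. The Brauer class of $P$ extends to $M_\sigma(u)\times M_\sigma(u')$. For $x\in v^\perp$, the degree of $\psi^*\theta(x)$ on a fiber is $\pm\pr{x,u}$, with a fixed sign.
\end{enumerate}
If $X$ is defined over $\Qbar$, then so are these maps.
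\end{thm}

\begin{proof}
We set $\ell:=n(u)$ and $\ell':=n(u')$, and divide the proof into three steps.

\emph{Step 1. The choice of $\sigma$.}
The plane $\Pi:=\R u+\R u'$ is positive definite. Hence it is spanned by the real and imaginary parts of $e^{\beta_0+\sqrt{-1}\omega_0}$, with $\beta_0,\omega_0$ real and $\omega_0$ ample. For $(\beta,\omega)$ in a small compact neighborhood of $(\beta_0,\omega_0)$, we write
\[
Z_\sigma(x)=\lambda_\sigma(x)Z_\sigma(u)+\mu_\sigma(x)Z_\sigma(u').
\]
At $(\beta_0,\omega_0)$, these coefficients are the coordinates $\lambda(x),\mu(x)$ of the orthogonal projection of $x$ to $\Pi$. The kernel of $Z_\sigma$ is negative definite. So only finitely many $x\in\Lambda$ with $\pr{x^2}\ge0$ satisfy $\lambda_\sigma(x),\mu_\sigma(x)\in[0,1]$ somewhere in the neighborhood. We choose $\sigma$ general for $u,u',v$, and so close to $(\beta_0,\omega_0)$ that
\begin{equation}\label{eq:close}
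\pr{x^2}\ge0,\quad \lambda_\sigma(x),\mu_\sigma(x)\in[0,1]\quad\Longrightarrow\quad\lambda(x),\mu(x)\in[0,1].
\end{equation}

After exchanging $u$ and $u'$ if necessary, we can choose the phases so that $\phi(F)<\phi(E)<\phi(F)+1$ for $F\in M_\sigma(u)$ and $E\in M_\sigma(u')$. By Serre duality, $\Ext^i(E,F)=0$ for $i\ne1,2$. Since $\chi(E,F)=-c$, we get $\dim\Ext^1(E,F)\ge c$.

\emph{Step 2. For a very general $(F,E)$, every non-split extension $F\to G\to E$ is $\sigma$-stable.}
Let $G_1,\dots,G_l$ be the stable factors of the Harder-Narasimhan factors of $G$, and assume that $l\ge2$. Their phases lie in $[\phi(F),\phi(E)]$, and $v_i:=v(G_i)$ satisfies $\pr{v_i^2}\ge0$. By \eqref{eq:close},
\[
v_i=\lambda_iu+\mu_iu'+z_i,\qquad z_i\in\Pi^\perp,\qquad\lambda_i,\mu_i\ge0,\qquad\sum_i\lambda_i=\sum_i\mu_i=1 .
\]
Since $\Pi^\perp$ is negative definite, $(\lambda_i,\mu_i)\ne(0,0)$. Hence
\[
p_i:=\pr{u,v_i}=2\ell\lambda_i+c\mu_i,\qquad q_i:=\pr{u',v_i}=c\lambda_i+2\ell'\mu_i
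\]
are positive integers. We set
\begin{equation}\label{eq:e}
e_i:=\pr{v_i,v-v_i}=p_i+q_i-\pr{v_i^2}=(1-\lambda_i)p_i+(1-\mu_i)q_i-\pr{z_i^2}.
\end{equation}
We apply Lemma~\ref{lem:dim} to the family $F\oplus E$ on an \'etale chart of $M_\sigma(u)\times M_\sigma(u')$. It gives $\sum_i(\pr{v_i^2}+2)\ge\pr{v^2}-2c+4$. Since $\sum_i\pr{v_i^2}=\pr{v^2}-\sum_ie_i$, this means
\begin{equation}\label{eq:sum}
\sum_ie_i\le2l+2c-4 .
\end{equation}
We claim that $l=2$ and $\{v_1,v_2\}=\{u,u'\}$.

Assume that $c=1$. By \eqref{eq:e}, $\sum_ie_i\ge\sum_i(2-\lambda_i-\mu_i)=2l-2$, so equality holds. Thus $z_i=0$ and $(1-\lambda_i)(p_i-1)=(1-\mu_i)(q_i-1)=0$ for all $i$. If $\lambda_i,\mu_i<1$, then $\pr{v_i^2}=\lambda_ip_i+\mu_iq_i=\lambda_i+\mu_i$ lies strictly between $0$ and $2$, which is impossible. Hence every $i$ has $\lambda_i=1$ or $\mu_i=1$, and the claim follows.

Assume that $c=2$. There are three types of indices.
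\begin{enumerate}
\item[(a)] $\lambda_i,\mu_i\le1/2$. We show that $e_i\ge3$. If $\pr{v_i^2}=0$, then $e_i=p_i+q_i\ge3$ by our assumption. Suppose that $\pr{v_i^2}\ge2$ and $e_i\le2$. By \eqref{eq:e}, $2e_i\ge p_i+q_i=e_i+\pr{v_i^2}$. So equality holds, $p_i+q_i=4$ and $\lambda_i=\mu_i=1/2$. But then $p_i+q_i=\ell+\ell'+2\ge6$, a contradiction.
\item[(b)] $\lambda_i,\mu_i>1/2$. All the other indices $j$ are of type (a), so $\pr{v,v_j}\ge e_j\ge3$. The formula \eqref{eq:e} for the vector $v-v_i$ gives $e_i\ge\pr{v,v-v_i}/2\ge3/2$. Hence $e_i\ge2$.
\item[(c)] $\lambda_i>1/2\ge\mu_i$, or the same with $u$ and $u'$ exchanged. In the first case we set $\lambda:=1-\lambda_i$ and $\mu:=\mu_i$. Then
\[
e_i=2+2\lambda\bigl(\ell(1-\lambda)-1\bigr)+2\mu\bigl(\ell'(1-\mu)-1\bigr)+4\lambda\mu-\pr{z_i^2}\ge2 .
\]
\end{enumerate}
By \eqref{eq:sum}, all $e_i$ equal $2$. So type (a) does not occur, and therefore neither does type (b). Hence $l=2$, and we may assume that $\lambda_1,\mu_2>1/2$. In (c) for $i=1$ we have $\lambda,\mu<1/2$, so equality forces $\lambda=\mu=0$ and $z_1=0$. This proves the claim.

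By the claim, $G$ has a stable subobject $E'$ of phase $\phi(E)$. Since $\Hom(E',F)=0$, the composite $E'\to G\to E$ is non-zero, hence an isomorphism. So the extension splits, which is a contradiction.

\emph{Step 3. The map.}
Over a dense open set $U$, the lines in $\Ext^1(E,F)$ form a Severi-Brauer scheme $P\to U$ with fiber $\PP^k$, $k\ge c-1$. Its Brauer class is the difference of the obstructions to universal families on $M_\sigma(u)$ and $M_\sigma(u')$. Stability is an open condition and $P\to U$ is proper. So by Step~2, after shrinking $U$, the universal extension defines a morphism $\psi:P\to M_\sigma(v)$.

On a fiber, the universal extension has the form $F\boxtimes\cO(1)\to\mathcal G\to E\boxtimes\cO$. Hence $\theta(x)$ has degree $\pm\pr{x,u}$ on a line. This is non-zero for some $x\in v^\perp$, so $\psi$ is finite on the fibers. By additivity, the pull-back of Mukai's form by $\psi$ is the pull-back of the symplectic form of $U$. Thus $\ker d\psi$ is tangent to the fibers, and it vanishes at a general point. Therefore $\psi$ is generically finite onto its image.

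We have $\dim U=\dim M_\sigma(v)-2(c-1)$. If $c=1$, then $k=0$ and $\psi$ is dominant. If $c=2$, the pulled-back form is degenerate, so $\psi$ is not dominant. Hence $k=1$, and the closure $D$ of the image is a divisor. It is $T$-invariant because $T$ preserves stability and extensions.
\end{proof}

In case (1) we have $n(v)+1=(n(u)+1)+(n(u')+1)$. So $M(v)$ is dominated if $M(u)$ and $M(u')$ are.

\subsection{Mukai vectors of small rank}

\begin{prop}\label{prop:rank2}
Let $L$ be an ample line bundle of degree at least $2$ on every elliptic curve in $X$. Let $v=(2,c_1(L),a)$ be primitive, and set $n:=n(v)$ and $\chi:=\chi(L)$. If
\[
n-2\le\chi\le3n-4,
\]
then $M(v)$ is dominated.
\end{prop}

\begin{proof}
Since $n=\chi-2a$, the number $\delta:=(\chi-n+2)/2$ is an integer with $0\le\delta\le n-1$. Let $(x_1,\dots,x_{n-1},P,Q)$ be a general point of $S:=X^{n-1}\times\widehat X^2$. Let $W\subset X$ be defined by $\mathfrak m_{x_i}^2$ for $i\le\delta$ and by $\mathfrak m_{x_i}$ for $i>\delta$. Its length is $n-1+2\delta=\chi+1$.

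We set $L':=L\otimes Q\otimes P^{-1}$. Since $h^0(L')=\chi$, there is a non-zero linear form $\varphi$ on $H^0(L'|_W)$ which vanishes on $H^0(L')$. We choose it algebraically over a dense open subset of $S$. Let $Z\subset W$ be the smallest subscheme such that $\varphi$ factors through $H^0(L'|_Z)$. Its length $m_i$ at $x_i$ is at most $2$, and at most $1$ for $i>\delta$. We may assume that the $m_i$ are constant. We set $k:=\#\{i\mid m_i>0\}\ge1$ and $k':=\#\{i\mid m_i=2\}$. Then $Z$ has length $k+k'$, and
\begin{equation}\label{eq:k}
k+2k'\le\chi+1,\quad\text{with equality only if }k=n-1,\ k'=\delta .
\end{equation}
The form $\varphi$ generates the dual of $H^0(L'|_Z)$ as an $\cO_Z$-module. So Serre's construction gives a locally free extension
\[
0\to P\to E\to I_Z\otimes L\otimes Q\to0 .
\]
We have $\ch_2(E)=\ch_2(P)+\ch_2(L\otimes Q)-\sum_im_i[x_i]$. Hence the $2$-form of this family has rank $2(k+2)$.

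We show that a very general $E$ is $\mu$-stable with respect to $L$. Otherwise there is an exact sequence
\[
0\to A\to E\to I_Y\otimes B\to0
\]
with line bundles $A,B$ such that $(B,L)\le(L^2)/2$, and with $Y$ finite. Lemma~\ref{lem:dim} shows that $Y$ has length at least $k$. Comparing second Chern classes, we get $(A,B)\le k'$. The map $A\to I_Z\otimes L\otimes Q$ is non-zero, so there is a curve $C\supset Z$ numerically equivalent to $B$. It passes through $k$ very general points.

If $(C^2)=0$, then $C$ is a sum of at least $k$ translates of an elliptic curve. So $(A,B)=(L,C)\ge2k>k'$, a contradiction. Assume that $(C^2)>0$. The curves numerically equivalent to $C$ form a family of dimension $(C^2)/2+1$, so $2(k-1)\le(C^2)$. By the Hodge index theorem, $(C^2)\le(L,C)^2/(L^2)\le(L,C)/2$. Therefore
\[
2(k-1)\le(C^2)\le(L,C)-(C^2)=(A,B)\le k'\le k .
\]
Since $(C^2)\ge2$, we get $k=k'=(C^2)=2$, $(L,C)=4$ and $(L^2)=8$. Then $k+2k'=6>\chi+1$, which contradicts \eqref{eq:k}.

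Thus $E$ is stable, and $n(v(E))=2(k+k')-\chi$. Lemma~\ref{lem:dim} gives $n(v(E))+1\ge k+2$, that is, $k+2k'\ge\chi+1$. By \eqref{eq:k}, $k=n-1$ and $k'=\delta$. Hence $v(E)=v$. The bundle $E$ remains $\mu$-stable for a general polarization near $L$. We obtain a rational map $S\dashrightarrow M(v)$ between varieties of the same dimension, under which the symplectic form pulls back to a non-degenerate form. So it is dominant.
\end{proof}

\begin{lem}\label{lem:rank0}
Assume that $\rho=1$. If $v=(0,kH,a)$ is primitive and $k>0$, then $M(v)$ is dominated.
\end{lem}

\begin{proof}
We set $n:=dk^2$. By Fact~\ref{fct:moduli}~(3) we may assume that $n\ge2$. After a twist by $H$, we can write $a+n=\sum_{i=1}^{n-1}m_i$ with all $m_i>0$. The curves of class $kH$ form a family of dimension $n+1$. The non-integral ones form families of dimension $dk_1^2+dk_2^2+2\le n$, where $k=k_1+k_2$. So for a general line bundle $L$ of class $kH$ and general points $x_1,\dots,x_{n-1}$, the unique curve $C\in|L|$ through them is integral and smooth at the $x_i$. For $P\in\widehat X$, the sheaf $P\otimes\cO_C(\sum_im_ix_i)$ is stable with Mukai vector $v$. Its class is $[P]-[P\otimes L^{-1}]+\sum_im_i[\cO_{x_i}]$. Hence the $2$-form on the space of $(x_i,L,P)$ is non-degenerate, and the claim follows.
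\end{proof}

\begin{cor}\label{cor:small}
There is a constant $N_0$ with the following property. Let $v$ be primitive with $n(v)\ge1$, and let $w$ be isotropic with $\pr{w,\Lambda}=\Z$. Then $M(v)$ is dominated in each of these cases:
\begin{enumerate}
\item $\pr{v,w}=0$ and $\rho=1$;
\item $\pr{v,w}=\pm1$;
\item $\pr{v,w}=\pm2$ and $n(v)\ge N_0$.
\end{enumerate}
\end{cor}

\begin{proof}
The stable sheaves with Mukai vector $\pm w$ have a fine moduli space $Y$. It is a Fourier-Mukai partner of $X$, and the transform of $\pm v$ has rank $|\pr{v,w}|$. There are only finitely many such $Y$, all isogenous to $X$ \cite{Or}. By Fact~\ref{fct:moduli}~(2), we may therefore assume that $v=(r,\xi,a)$ with $r\in\{0,1,2\}$.

The case $r=0$ is Lemma~\ref{lem:rank0}. If $r=1$, then $M(v)=\widehat X\times\Hilb_X^{n(v)}$. If $r=2$, a twist replaces $\xi$ by $L=\xi_0+2tH$, where $\xi_0$ lies in a fixed finite set and $t$ is arbitrary. For large $t$, the class $L-2H$ is ample, and the ratio of consecutive values of $\chi(L)$ tends to $1$. Hence Proposition~\ref{prop:rank2} applies for some $t$ if $n(v)$ is large.
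\end{proof}

\section{Rational points}\label{sect:points}

In this section, $X$ is defined over $\Qbar$.

\subsection{Isotropic vectors with small pairing}

\begin{prop}\label{prop:iso}
Assume that $\rho=1$. Let $v$ be primitive with $n(v)\ge1$, and let $w$ be primitive and isotropic. Then $M(v)$ is potentially dense if $\pr{v,w}\in\{0,1\}$. The same holds for $\pr{v,w}=2$ if $n(v)$ exceeds a constant depending only on $X$.
\end{prop}

\begin{proof}
If $\pr{w,\Lambda}=\Z$, we use Corollary~\ref{cor:small}. This covers $\pr{v,w}=1$, and it covers all cases if $d$ is square-free. If $n(v)\le2$, or if $\pr{v,w}=0$, we use Facts~\ref{fct:moduli}~(3), \ref{fct:bir}~(1) and \ref{fct:pd}.

It remains to treat $\pr{v,w}=2$ with $\pr{w,\Lambda}=2\Z$. Then $w=(2r_1,k_1H,2a_1)$ with $k_1$ odd. Hence $d=4d'$ and $r_1a_1=d'k_1^2$. For $v=(r,kH,a)$, the equation $\pr{v,w}=2$ shows that $ra_1+ar_1$ is odd. So every such $v$ is odd and primitive. If $d'$ is odd, then $r+a$ is odd, and hence $n(v)$ is even.

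We have $\Lambda=\Z v\oplus w^\perp$ as a group. We write $w^\perp=\Z w\oplus\Z h$. Since $v$ is odd, $\pr{v,h}$ is odd, and we may assume that $\pr{v,h}=1$. Comparing discriminants, we get $n(h)=d'$.

Let $A$ be the set of $n\ge1$ such that $M(v)$ is potentially dense for all $v$ with $\pr{v,w}=2$ and $n(v)=n$. We claim:
\begin{enumerate}
\item[(i)] if $n\in A$ and $t$ is odd, then $n+d't^2+1\in A$;
\item[(ii)] $2$, $4d'$, $d'+1$ and $9d'-1$ belong to $A$.
\end{enumerate}
For (i), let $n(v)=n+d't^2+1$. We choose $b\in\Z$ so that $u:=th+bw$ satisfies $\pr{u,v-u}=t+2b-2d't^2=1$. Then $\pr{u,w}=0$, $\pr{v-u,w}=2$ and $n(v-u)=n$. So Theorem~\ref{thm:ext}~(1) applies.

For (ii), we already know that $2\in A$. Let $\varepsilon=\pm1$ and $j\equiv t\bmod2$. There is a primitive vector $x=\varepsilon v+th+bw$ with $\pr{x,v}=j$, and it satisfies $n(x)=d't^2+\varepsilon j-n(v)$. The choices $(t,j,\varepsilon)=(2,0,1)$, $(1,1,1)$, $(3,1,-1)$ make $x$ isotropic for $n(v)=4d'$, $d'+1$, $9d'-1$ respectively. Since $j\in\{0,1\}$, these cases were treated above.

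Every non-negative integer $e$ is a sum of three triangular numbers. Hence for $l\ge3$, the number $l(d'+1)+8d'e$ is a sum of $l$ terms $d't^2+1$ with $t$ odd. These numbers include all large multiples of $g:=\gcd(d'+1,8)$. If $d'$ is even, then $g=1$. If $d'$ is odd, the numbers in (ii) are congruent to $2,-4,0,-2$ modulo $g$, so they represent all the even classes. Therefore $n(v)\in A$ whenever $n(v)$ is large.
\end{proof}

\subsection{Moving the divisor of extensions}

\begin{lem}\label{lem:divisor}
In the situation of Theorem~\ref{thm:ext}~(2), assume that $M(u)$ and $M(u')$ are potentially dense. Then $K(v)$ contains a potentially dense prime divisor $D_0$ with $q(D_0)>0$.
\end{lem}

\begin{proof}
Let $k$ be a number field of definition such that $U(k)$ is dense. The Brauer class of $P$ extends to a proper model of $M_\sigma(u)\times M_\sigma(u')$ over a ring of $S$-integers of $k$. Hence the conics over the points of $U(k)$ are unramified outside $S$. They fall into finitely many isomorphism classes, and one finite extension of $k$ splits all of them. So $P$ and $D$ are potentially dense.

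Let $K$ be the Albanese fiber over a general $\Qbar$-point. The inverse image of $D$ under the finite \'etale map $K\times T\to M_\sigma(v)$ is $(D\cap K)\times T$. By the Chevalley-Weil theorem, some component $D_0$ of $D\cap K$ is potentially dense.

We set $2m:=\dim K$, and let $\tau$ be the symplectic form of $K$. The divisor $D_0$ is dominated by a component of $\psi^{-1}(K)$, which is a conic bundle over a variety of dimension $2m-2$. On smooth projective models, the pull-back of $\tau$ comes from a generically non-degenerate form on the base. Integration along the fibers gives
\[
\int_K[D_0]\cdot\theta(x)\cdot(\tau\bar\tau)^{m-1}=c_0\pr{x,u},\qquad x\in v^\perp,
\]
with $c_0\ne0$. The left side is a fixed non-zero multiple of $q(D_0,\theta(x))$. Hence $\theta^{-1}[D_0]$ is a non-zero multiple of the projection of $u$ to $v^\perp$. This projection is a non-zero vector of the positive definite plane $\R u+\R u'$.
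\end{proof}

\begin{lem}\label{lem:nikulin}
If $\rho\ge2$, then $\Bir(K(v))$ is infinite for all primitive $v$ with $n(v)$ large.
\end{lem}

\begin{proof}
By Nikulin \cite{Ni1}, \cite{Ni2}, there are only finitely many reflective hyperbolic lattices of a given rank $\ge3$, up to rescaling the form. We set $L:=v^\perp$ and $\Delta:=|\Lambda^\vee/\Lambda|$. The group $L^\vee/L$ is a quotient of $\Lambda^\vee/L$, so it has a cyclic subgroup of index at most $\Delta$. If the form on $L$ is divisible by $e$, then $L^\vee/L$ contains $(\Z/e\Z)^{\rho+1}$, and hence $e\le\Delta$. So only finitely many reflective lattices occur as $L$.

On the other hand, $\pr{v,\Lambda}=e'\Z$ with $1\le e'\le\Delta$, and $|L^\vee/L|=\pr{v^2}\Delta/e'^2$ tends to infinity with $n(v)$. The claim follows from Fact~\ref{fct:bir}~(3).
\end{proof}

\begin{prop}\label{prop:step}
There is a constant $N_1$ with the following property. Let $u$, $u'$ and $v=u+u'$ be primitive, with $\pr{u,u'}\in\{1,2\}$, $n(u),n(u')\ge2$ and $n(v)\ge N_1$. If $M(u)$ and $M(u')$ are potentially dense, then so is $M(v)$.
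\end{prop}

\begin{proof}
By Theorem~\ref{thm:ext}~(1), we may assume that $\pr{u,u'}=2$. If an isotropic $w$ satisfies $\pr{u,w}=\pr{u',w}=1$, then Corollary~\ref{cor:small}~(3) applies. If $\Bir(K(v))$ is finite, then $\rho=1$ by Lemma~\ref{lem:nikulin}, and we conclude by Fact~\ref{fct:bir}~(2) and Proposition~\ref{prop:iso}.

In the remaining case, we have the divisor $D_0$ of Lemma~\ref{lem:divisor}. The image of $\Bir(K(v))$ in $\OO(\NS(K(v)))$ is an infinite group of integral matrices, so some $f\in\Bir(K(v))$ acts with infinite order. Since $\Bir(K(v))$ is countable, $f$ is defined over $\Qbar$. A vector of positive square in a hyperbolic lattice has finite stabilizer. Hence the prime divisors $f^j(D_0)$, $j\ge0$, are distinct. Take a number field over which $f$ is defined and $D_0$ has dense rational points. Then every $f^j(D_0)$ has dense rational points, and their union is dense in $K(v)$.
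\end{proof}

\section{Decompositions of Mukai vectors}\label{sect:decomp}

Let $v\in\Lambda$ and $n:=n(v)$. The decompositions $v=u+u'$ with $\pr{u,u'}=c$ correspond, by $y=u-u'$, to the vectors $y$ such that
\begin{equation}\label{eq:y}
y\equiv v\bmod2\Lambda,\qquad n(y)=m:=n-2c .
\end{equation}
The numbers $n(u)$ and $n(u')$ are $(n+m\pm\pr{v,y})/4$. If $c=1$, then $u$ and $u'$ are primitive and odd. If $c=2$, each of them is primitive unless it lies in $2\Lambda$.

\subsection{The case of large discriminant}

\begin{lem}\label{lem:halve}
There is a constant $C_1$ with the following property. Let $v=(r,\xi,a)$ be primitive, with $r\ge3$ and $n\ge C_1r^2$. Then $v=u+u'$, where $u$ and $u'$ are primitive and
\begin{enumerate}
\item $\pr{u,u'}\in\{1,2\}$, and $\pr{u,u'}=1$ if both $d$ and $v$ are odd;
\item the ranks of $u$ and $u'$ are $(r\pm s)/2$, where $s=1$ if $r$ is odd, $s=2$ if $4\mid r$, and $s\in\{2,4,8\}$ otherwise;
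\item $n(u),n(u')\ge0.49\,n$.
\end{enumerate}
\end{lem}

\begin{proof}
We look for $y=(s,\eta,b)$ with $\eta=\xi+2\zeta$. The condition \eqref{eq:y} says that $s\equiv r$ and $b\equiv a$ modulo $2$, and that
\begin{equation}\label{eq:sb}
sb=ra+2c+2(\xi,\zeta)+2(\zeta^2).
\end{equation}
We first find a solution without regard to (3).

If $r$ is odd, we take $c=s=1$ and $\zeta=0$. If $r$ is even and $(\xi,\cdot)$ takes an odd value, we take $c=1$ and $s=2$, and choose the parity of $(\xi,\zeta)$ so that $b\equiv a$. From now on $r$ and all $(\xi,\zeta)$ are even. Thus $v$ is odd if and only if $a$ is.

Assume that $a$ and $d$ are odd, and take $c=1$. If $4\mid r$, then $s=2$, $\zeta=0$ is a solution. Otherwise we put $\zeta=tH$. The right side of \eqref{eq:sb} is even, and its second difference in $t$ is $8d$. So for some $t$ it is not divisible by $16$, and we let $s$ be the largest power of $2$ dividing it.

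In the other cases we take $s=2$, and choose $c\in\{1,2\}$ with $ra/2+c\equiv a\bmod2$. Then every $\zeta$ gives a solution. If $c=2$, we must ensure that $u,u'\notin2\Lambda$. Their first Chern classes are $\xi+\zeta$ and $-\zeta$. If $\xi\in2\NS(X)$, we take any $\zeta\notin2\NS(X)$. If $\xi\notin2\NS(X)$, both $\zeta=0$ and $\zeta=-\xi$ give $b=ra/2+2$. One of these two choices works unless $r/2$ is odd and $a+b\equiv a-b\equiv0\bmod4$. But then $a$ is even and $a+b=(r/2+1)a+2\equiv2\bmod4$, a contradiction.

Since $s\mid8$, we may change $\eta$ by any element of $16\NS(X)$ and adjust $b$. If $s=2$, this does not change $u$ and $u'$ modulo $2\Lambda$. A direct computation gives
\[
rs\pr{v,y}=s^2n+r^2m-\tfrac12\bigl((r\eta-s\xi)^2\bigr).
\]
Let $t>0$ be the real number with $dt^2=s^2n+r^2m$. Then $t=O(r\sqrt n)$, where the implied constants depend only on $(X,H)$. We can choose $\eta$ in its class so that $r\eta-s\xi=tH+O(r)$. Then $\pr{v,y}=O(r\sqrt n)$, and (3) holds if $C_1$ is large.
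\end{proof}

\begin{prop}\label{prop:cusp}
There is a constant $C\ge2$ with the following property. Let $v$ be primitive, and assume that for some $g\in\OO(\Lambda)$ the rank $r$ of $g(v)$ satisfies $r\ne0$ and $n(v)\ge Cr^2$.
\begin{enumerate}
\item If $X$ is defined over $\Qbar$, then $M(v)$ is potentially dense.
\item If $d$ and $v$ are odd, then $M(v)$ is dominated.
\end{enumerate}
\end{prop}

\begin{proof}
We compute all ranks after applying $g$, and change signs to make them positive. For $r=1,2$ and large $n(v)$, we apply Corollary~\ref{cor:small} to $w=g^{-1}(0,0,1)$. For $r\ge3$ and $n(v)\ge\max\{C_1r^2,N_1,5\}$, we decompose $g(v)$ by Lemma~\ref{lem:halve}. By Proposition~\ref{prop:step} for (1), and by Theorem~\ref{thm:ext}~(1) for (2), it suffices to prove the claims for the two summands.

The ranks of the summands are non-zero, and they precede $r$ in the order
\[
1,2,3,4,5,7,6,8,9,10,\dots
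\]
By induction, for each $r$ the claims hold once $n(v)$ exceeds a constant $B_r$. We take $C$ larger than $C_1$, $N_1$, $5$ and $B_1,\dots,B_{19}$. For $r\ge20$, the ranks $r'$ of the summands satisfy $r'\le(r+8)/2\le0.7\,r$. Hence $n(v)\ge Cr^2$ implies $0.49\,n(v)\ge Cr'^2$, and the claims follow by induction on $r$.
\end{proof}

\subsection{Binary quadratic forms}

We write $[A,B,A']$ for the form $Ax^2+Bxy+A'y^2$. Let $V$ be the space of real forms of discriminant $1$. We use the following consequence of Duke's theorem \cite{Du}. For non-fundamental discriminants, see \cite[Thm.~1.3, the paragraph following it, and \S 2.4]{ELMV}.

\begin{fct}\label{fct:duke}
Let $\Omega\subset V$ be non-empty and open. For every sufficiently large non-square $\Delta\equiv0,1\bmod4$, there is a primitive integral form $Q$ of discriminant $\Delta$ with $Q/\sqrt\Delta\in\Omega$.
\end{fct}

\begin{lem}\label{lem:forms}
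Let $\Omega\subset V$ be non-empty and open. For every sufficiently large $\Delta\equiv0,1\bmod4$ and every $B_1\equiv\Delta\bmod2$, there is an integral form $Q=[A,B,A']$ of discriminant $\Delta$ such that
\[
Q/\sqrt\Delta\in\Omega,\qquad\gcd(A,2d)=1,\qquad B\equiv B_1\bmod8d .
\]
\end{lem}

\begin{proof}
Let $\Gamma\subset\SL_2(\Z)$ be the principal congruence subgroup of level $8d$. By the ergodicity of the geodesic flow, $\Gamma\Omega$ is dense in $V$. Hence $\Omega':=\bigcap_{\gamma\in\SL_2(\Z)/\Gamma}\gamma\Gamma\Omega$ is non-empty, open and $\SL_2(\Z)$-invariant.

For large $\Delta$, there is a primitive form $Q$ of discriminant $\Delta$ with $Q/\sqrt\Delta\in\Omega'$. If $\Delta$ is not a square, this is Fact~\ref{fct:duke}. Assume that $\Delta=t^2$. The set $\Omega'$ contains a form with a rational zero, so it contains $[0,\varepsilon,\alpha]$ for one sign $\varepsilon$ and all $\alpha$ in an interval. For large $t$ this interval contains a reduced fraction $e/t$, and we take $Q=[0,\varepsilon t,e]$.

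Since $Q$ is primitive, it is $\SL_2(\Z)$-equivalent to a form with $\gcd(A,2d)=1$. A translation $B\mapsto B+2jA$ then gives $B\equiv B_1\bmod8d$. The resulting form lies in $\sqrt\Delta\,\Gamma\Omega$, and $\Gamma$ preserves both congruence conditions.
\end{proof}

We set $\cH:=\{x\in\Lambda_\R\mid\pr{x^2}=1\}$.

\begin{lem}\label{lem:approx}
Let $z\in\cH$, and let $W$ be a neighborhood of $z$ in $\Lambda_\R$. Let $v=(r,\xi,a)$, and assume that either $r$ is odd and $c=1$, or $v$ is even and $c=2$. If $n=n(v)$ exceeds a constant depending only on $X$, $z$ and $W$, then there is a solution $y$ of \eqref{eq:y} such that $y/\sqrt{2n}\in W$ and $(v\pm y)/2$ are primitive.
\end{lem}

\begin{proof}
For $y=(s,\eta,b)\in\Lambda_\R$, let $\eta_\perp$ be the component of $\eta$ orthogonal to $H$, and set $Q_y:=[s,(H,\eta),db]/c$. The map $y\mapsto(Q_y,\eta_\perp)$ is a linear isomorphism, and
\begin{equation}\label{eq:disc}
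\disc Q_y=\frac{2d}{c^2}\bigl(\pr{y^2}-(\eta_\perp^2)\bigr).
\end{equation}
We choose $\eta_1\in\xi+4\NS(X)$ at a bounded distance from the $\NS(X)_\R$-component of $\sqrt{2n}\,z$, and set
\[
B_1:=\frac{(H,\eta_1)}c,\qquad
\Delta:=\frac{2d}{c^2}\bigl(2m-(\eta_{1\perp}^2)\bigr)=B_1^2-\frac{4d}{c^2}\Bigl(\frac{(\eta_1^2)}2-m\Bigr).
\]
Then $B_1\in\Z$ and $(\eta_1^2)/2-m\equiv ra+2c\bmod4$. Hence $\Delta\equiv B_1^2\bmod4d$ in both cases. Moreover $\Delta/2n$ tends to $\disc Q_z>0$ as $n\to\infty$, uniformly in $v$.

We apply Lemma~\ref{lem:forms} to a small neighborhood $\Omega$ of $Q_z/\sqrt{\disc Q_z}$, and obtain $Q=[A,B,A']$. Since $4AA'=B^2-\Delta\equiv0\bmod4d$, we have $d\mid A'$. We set
\[
\eta:=\eta_1+\frac{c(B-B_1)}{2d}H\in\xi+4\NS(X),\qquad y=(s,\eta,b):=(cA,\eta,cA'/d).
\]
Then $Q_y=Q$ and $\eta_\perp=\eta_{1\perp}$. So $n(y)=m$ by \eqref{eq:disc}, and $y/\sqrt{2n}\in W$ for large $n$. The equation \eqref{eq:sb} holds with $\zeta\in2\NS(X)$.

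If $c=1$, then $s$ and $r$ are odd, and \eqref{eq:sb} gives $b\equiv a\bmod2$. If $c=2$, then $r,a,s,b$ are even, and \eqref{eq:sb} gives $sb\equiv ra+4\bmod8$. Hence $(s,b)\not\equiv\pm(r,a)\bmod4$, and $(v\pm y)/2\notin2\Lambda$.
\end{proof}

\subsection{The general case}

\begin{lem}\label{lem:compact}
There is a compact subset of $\cH$ which meets every $\OO(\Lambda)$-orbit.
\end{lem}

\begin{proof}
Assume that $\rho=1$. Under $y\mapsto Q_y$, the points of $\cH$ correspond to oriented geodesics in the upper half plane, and a subgroup of finite index in $\SL_2(\Z)$ preserves $\Lambda$. A complete geodesic is not contained in a disjoint union of horoballs. So its image meets a fixed compact part of the quotient.

Assume that $\rho\ge2$. We set $G:=\SO(\Lambda_\R)^\circ$ and $\Gamma:=G\cap\OO(\Lambda)$. By Dani and Margulis \cite{DM}, there is a compact set $\mathcal K\subset G$ with the following property: if $g\in G$, and $\{h_t\}$ is a unipotent one-parameter subgroup contained in no proper parabolic $\Q$-subgroup, then $gh_t\in\mathcal K\Gamma$ for some $t$.

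Fix $x_0\in\cH$, and let $x=g^{-1}x_0$ be any point of $\cH$. Its connected stabilizer $\SO(1,\rho)^\circ$ preserves no non-zero isotropic subspace, and is generated by the conjugates of any non-trivial unipotent one-parameter subgroup. So a very general conjugate $\{h_t\}$ preserves no non-zero rational isotropic subspace. Hence it lies in no proper parabolic $\Q$-subgroup. Writing $gh_t=\kappa\gamma$ with $\kappa\in\mathcal K$ and $\gamma\in\Gamma$, we get $\gamma x=\kappa^{-1}x_0\in\mathcal K^{-1}x_0$.
\end{proof}

\begin{prop}\label{prop:initial}
Every primitive $v$ with $n(v)$ sufficiently large is a sum $u+u'$ of two vectors satisfying the hypothesis of Proposition~\ref{prop:cusp}, with $\pr{u,u'}=1$ if $v$ is odd and $\pr{u,u'}=2$ if $v$ is even.
\end{prop}

\begin{proof}
Let $\mathcal C\subset\Lambda_\R$ be the set of $x$ such that $0<C\pr{x,w}^2<n(x)$ for some $w$ in the $\OO(\Lambda)$-orbit of $(0,0,1)$. It is an open invariant cone, and its primitive vectors satisfy the hypothesis of Proposition~\ref{prop:cusp}.

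The cone $\mathcal C$ is dense among the vectors of positive square. Indeed, for such an $x$, the space $x^\perp$ contains an isotropic line. The lattice $\OO(\Lambda)$ acts minimally on the real isotropic lines, so this line is approximated by lines $\R w$ with $w$ as above. A small perturbation of $x$ is then orthogonal to $w$, and a second, smaller one lies in $\mathcal C$.

Let $x\in\cH$. On the non-empty set $\{z\in\cH\mid|\pr{x,z}|<1\}$, each of the maps $z\mapsto\R_{>0}(x\pm z)$ is a homeomorphism onto an open set of positive rays. The inverse sends the ray of $p$ to $\pm(2\pr{x,p}p/\pr{p^2}-x)$. Hence there is $z_x\in\cH$ with $x\pm z_x\in\mathcal C$ for both signs. We choose neighborhoods $V_x$ of $x$ and $W_x$ of $z_x$ in $\Lambda_\R$ with $V_x\pm W_x\subset\mathcal C$.

The claim is invariant under $\OO(\Lambda)$. By Lemma~\ref{lem:compact}, we may assume that $v/\sqrt{2n}$ lies in a fixed compact set. If $v$ is odd, one of finitely many isometries makes its rank odd: we twist by a line bundle if necessary, and exchange $r$ and $a$. So after enlarging the compact set, we may assume that $v$ satisfies the hypothesis of Lemma~\ref{lem:approx}. The compact set is covered by finitely many $V_x$. If $v/\sqrt{2n}\in V_x$, we apply Lemma~\ref{lem:approx} to $(z_x,W_x)$. Then $(v\pm y)/2$ are primitive vectors of $\mathcal C$.
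\end{proof}

\subsection{Application}\label{subsect:appl}

\begin{thm}\label{thm:main}
Let $X$ be an abelian surface over a number field. There is a constant $N(X)$ such that $M(v)$ and $K(v)$ are potentially dense for every primitive Mukai vector $v$ on $X_{\Qbar}$ with $\pr{v^2}\ge N(X)$.
\end{thm}

\begin{proof}
We write $v=u+u'$ by Proposition~\ref{prop:initial}. By Proposition~\ref{prop:cusp}~(1), $M(u)$ and $M(u')$ are potentially dense, and $n(u),n(u')\ge C\ge2$. The claim follows from Proposition~\ref{prop:step}.
\end{proof}

\begin{thm}\label{thm:dom}
Let $X$ be a complex abelian surface with an ample class $H$ such that $(H^2)/2$ is odd. Let $v$ be an odd primitive Mukai vector. If $n=\pr{v^2}/2$ exceeds a constant depending only on $X$, then there are dominant rational maps
\[
X^{n+1}\dashrightarrow M(v),\qquad X^{n-1}\dashrightarrow K(v).
\]
\end{thm}

\begin{proof}
Proposition~\ref{prop:initial} gives $v=u+u'$ with $\pr{u,u'}=1$, so $u$ and $u'$ are odd. By Proposition~\ref{prop:cusp}~(2) and Theorem~\ref{thm:ext}~(1), $M(v)$ is dominated.

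The composite of $X^{n+1}\dashrightarrow M(v)$ with the Albanese map is a translate of a surjective homomorphism $X^{n+1}\to X\times\widehat X$. A component of its general fiber is a translate of an abelian subvariety isogenous to $X^{n-1}$, and it dominates $K(v)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:dom} applies to the Jacobian of every curve of genus $2$. We do not know whether $M(v)$ is dominated for all even $v$ of large square, since the extensions fill out only a divisor in that case.
\end{rem}

\end{document}
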